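\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ap}{\alpha'}
\newcommand{\pl}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\half}{\tfrac12}
\newcommand{\ov}{\overline}

\title{Twisted Curvature Couplings and the Spectrum\\ of Sigma-Model Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Hamiltonian of the twisted sectors of the general bosonic sigma model orbifold through first order in $\ap$, on all oscillator levels. The metric and torsion are arbitrary, and the symmetry need not act linearly. The result is a Schr\"odinger operator on the fixed locus. Its potential is the sum of Perelman's potential and a {\it twisted curvature coupling} of the left- and right-mover spins, each shifted by a vacuum spin which depends only on the twist angles. We also show that the {\it twisted Einstein equations} conjectured by de Boer, Halpern and Helfgott are necessary and sufficient for one-loop conformal invariance of each sector. When these equations hold, our operator gives the conformal weights of the twist fields and their excitations. We check it against exact results for WZW, permutation and coset orbifolds, and we find the first curvature correction to the twisted states on a Schwarzschild horizon.
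\end{abstract}

\tableofcontents

\section{Introduction}

Twisted sectors are well understood when the underlying theory is free \cite{DHVW} or is built from a current algebra \cite{BHS,HW}. In Ref.~\cite{dBHH}, de Boer, Halpern and Helfgott went beyond these cases to the orbifolds of non-linear sigma models with a linearly acting symmetry. They constructed the classical action of each sector, and they conjectured that a set of {\it twisted Einstein equations} selects the sectors which are conformal at one loop. The one-loop check was left open, there and in the open-string analogue \cite{HH}.

Neither the action nor the Einstein equations tell us the {\it spectrum} of a twisted sector. The closest earlier results on sigma-model spectra are the following:

$\bullet$ the anomalous dimensions of low-lying untwisted vertex operators on a general background \cite{CG}

$\bullet$ the one-loop dimensions of all untwisted operators on symmetric spaces \cite{Weg,CMS}, and their extension to semi-symmetric spaces \cite{CST}

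$\bullet$ the relation of the effective central charge to the operator $-4\nabla^2+R-H^2/12$ \cite{FOZ,Per,OSW,Tse}, which was recently proposed as the one-loop Hamiltonian of the particle sector \cite{BLPT}

$\bullet$ vacuum energies with twisted boundary conditions in particular integrable models, see e.g.~Ref.~\cite{BKL}.

\noindent We know of no previous result for the twisted spectrum on a general curved target.

Our main result gives this spectrum through first order in $\ap$. Let $F$ be a component of the fixed locus of a symmetry $h$. The states of sector $h$ which live near $F$ are wave functions on $F$ with values in the Fock space of the twisted oscillators, and their Hamiltonian is
\begin{equation}
\Ham_h=\Ham_{\rm free}+\ap\Big[-\half\D^2+\tfrac18\big(R_F-\tfrac1{12}H_F^2\big)-\tfrac14R^+_{abcd}\,S_L^{ab}S_R^{cd}\Big]+O(\ap^{3/2}).
\label{intro}
\end{equation}
Here $R_F$ and $H_F$ are the scalar curvature and torsion of $F$, and $R^+$ is the curvature with torsion of the full target. The operators $S_L,S_R$ are the spins of the left- and right-mover oscillators, shifted by a common {\it vacuum spin} $J$, and the same operators appear in the connection $\D$. For $h=1$ and a symmetric target without torsion, \eqref{intro} has the form found by Candu, Mitev and Schomerus \cite{CMS}: a Bochner Laplacian plus a spin-spin interaction. Our result requires no homogeneity, and it includes both the torsion and the twist.

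In Sec.~2 we settle the conjecture of Ref.~\cite{dBHH}, also for non-linear symmetries. This step uses the standard locality of the Weyl anomaly, as those authors anticipated. The spectrum is not fixed by short-distance data, and Sec.~3 is devoted to its computation. Checks and applications are given in Sec.~4, and the loop integrals are evaluated in App.~A. We work throughout in renormalized perturbation theory in $\ap$ and make no claim about its convergence.

\section{The Twisted Einstein Equations}

\subsection{Twisted Sectors of a General Symmetry}

Let $M$ be a connected manifold of dimension $D$ with Riemannian metric $G$, torsion $H_{ijk}=\pl_iB_{jk}+\text{cyclic}$, and dilaton $\Phi$. On the Euclidean cylinder, with $\tau=it$ and $0\le\sigma\le2\pi$, the action is
\begin{equation}
S=\frac1{4\pi\ap}\int d\tau d\sigma\,(G+B)_{ij}\,\pl_+X^i\pl_-X^j,\qquad \pl_\pm=\pl_\sigma\pm\pl_t .
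\label{action}
\end{equation}
On a curved world sheet we add $\frac1{4\pi}\int\sqrt\gamma R^{(2)}\Phi$. Let a finite group act on $M$ and preserve $G,H$ and $\Phi$. The sector of a group element $h$ is defined by
\begin{equation}
X(t,\sigma+2\pi)=hX(t,\sigma).
\label{twist}
\end{equation}
If $B$ is not globally defined and invariant, we assume that a lift of the group action to the $B$ field has been chosen \cite{Sha}.

We will need the connections with torsion \cite{CFMP} and the curvature of $\nabla^+$:
\begin{subequations}
\begin{gather}
\nabla^\pm_av_c=\nabla_av_c\pm\half H_{acd}v^d,\qquad (R^+(u,v)z)_c=R^+_{abcd}u^av^bz^d,\\
R^+_{abcd}=R_{abcd}+\half(\nabla_aH_{bcd}-\nabla_bH_{acd})-\tfrac14(H_{ace}H_{bde}-H_{ade}H_{bce}).
\label{Rplus}
\end{gather}
\end{subequations}
Repeated indices are contracted with $G$, and $R_{abab}>0$ on a sphere. The sigma-model Einstein equations \cite{CFMP} are the symmetric and antisymmetric parts of $\E_{ij}=0$, where
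\begin{equation}
\E_{ij}\equiv R_{ij}-\tfrac14H_{ikl}H_{jkl}+2\nabla_i\nabla_j\Phi-\half(\nabla^k-2\nabla^k\Phi)H_{kij}.
\label{Ein}
\end{equation}
When $h$ acts linearly, the twisted coordinates of Ref.~\cite{dBHH} are constant linear combinations of the $X^i$ which diagonalize $h$. The twisted Einstein equations are the equations $\E_{ij}=0$ written in these coordinates. (We use the signs which follow from \eqref{action}. They are not all the same as those printed in Ref.~\cite{dBHH}.)

\subsection{The One-Loop Anomaly of a Twisted Sector}

We call a sector one-loop conformal if the $X$-dependent part of its one-loop Weyl anomaly vanishes on every classical solution in that sector. Then the following holds:

\medskip\noindent{\it For every $h$, with or without fixed points, sector $h$ is one-loop conformal if and only if $\E_{ij}=0$ on $M$.}
\medskip

The field equation is $\nabla^+_+\pl_-X=0$, where the lower sign labels the world-sheet derivative. Using $\nabla^+_uv-\nabla^-_vu=[u,v]$, its linearization gives the fluctuation operator
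\begin{equation}
\mathcal O\xi=-\nabla^+_+\nabla^-_-\xi-R^+(\xi,\pl_+X)\pl_-X .
\end{equation}
The fluctuation $\xi$ is a section of $X^*TM$, with the fibres at $\sigma=0$ and $2\pi$ identified by $dh$. Since $h$ preserves $G$ and $H$, this is a smooth vector bundle on the cylinder, and $\tilde\nabla_\pm\equiv\nabla^\pm_\pm$ is a metric connection on it. Thus $\mathcal O=-\tilde\nabla^2-\Omega$ is an ordinary operator of Laplace type. The difference between $\tilde\nabla_+\tilde\nabla_-$ and $\tilde\nabla^2$ is a curvature, which is traceless, so
\begin{equation}
{\rm tr}\,\Omega=R^+_{aiaj}\,\pl_+X^i\pl_-X^j=\big(R_{ij}-\tfrac14H_{ikl}H_{jkl}-\half\nabla^kH_{kij}\big)\pl_+X^i\pl_-X^j .
\end{equation}
For such an operator on any bundle, the anomalous variation of $\half\log\det\mathcal O$ under $\delta\gamma=2\,\delta\rho\,\gamma$ is given by the local heat-kernel coefficient \cite{Vas}:
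\[
-\frac1{4\pi}\int\sqrt\gamma\,\delta\rho\;{\rm tr}\big(\Omega+\tfrac16R^{(2)}\big).
\]
The dilaton term varies by $-\frac1{2\pi}\int\sqrt\gamma\,\delta\rho\,\nabla^2\Phi(X)$, and the field equation gives
\[
\pl_+\pl_-\Phi=(\nabla_i\nabla_j\Phi+\half\nabla^k\Phi H_{kij})\,\pl_+X^i\pl_-X^j .
\]
The $X$-dependent part of the total variation is therefore
\begin{equation}
-\frac1{4\pi}\int d\tau d\sigma\;\delta\rho\;\E_{ij}(X)\,\pl_+X^i\pl_-X^j ,
\label{anom}
\end{equation}
which proves sufficiency.

For necessity, take any $x\in M$ and $u,v\in T_xM$. Since $M$ is connected, there are smooth real-time Cauchy data obeying \eqref{twist} with $X=x$, $\pl_+X=u$ and $\pl_-X=v$ at $\sigma=0$. The field equation is a semilinear wave equation, so these data have a solution for a short time. At the chosen point the density in \eqref{anom} is $\E_{ij}(x)u^iv^j$, and its vanishing for all $x,u,v$ gives $\E_{ij}=0$.

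When $\E_{ij}=0$, the central charge is the constant \cite{CFMP,CP}
\begin{equation}
c=D+6\ap\big[(\nabla\Phi)^2-\half\nabla^2\Phi-\tfrac1{24}H^2\big]+O(\ap^2).
\label{c}
\end{equation}
It is the same in all sectors, because it is a coefficient in a local operator product.

\section{The Twisted-Sector Hamiltonian}

\subsection{Twisted Oscillators and the Vacuum Spin}

The classical energy of a twisted string is of order $1/\ap$ unless the string is close to a fixed point of $h$. We therefore choose a component $F$ of the fixed locus, which is a totally geodesic submanifold, and we use Greek indices for its tangent directions. Along $F$ the orthogonal map $w=dh$ is parallel, and we write
\begin{equation}
w=\sum_{0\le\theta<1}e^{2\pi i\theta}\,\Pi_\theta,\qquad d_\theta={\rm rank}\,\Pi_\theta .
\end{equation}
The label of $\Pi$ is read modulo one, and $\Pi_0$ projects onto $TF$. The {\it vacuum spin} is the real antisymmetric tensor
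\begin{equation}
J^{ij}=i\sum_\theta b_\theta\,\Pi_\theta^{ij},\qquad b_\theta=\half-\theta\quad(0<\theta<1),\qquad b_0=0 .
\label{J}
\end{equation}

At each point of $F$ we have the free twisted oscillator field $\varphi=\varphi_L+\varphi_R$:
\begin{subequations}
\begin{gather}
\varphi_L=i\sqrt{\tfrac{\ap}2}\sum_{k\ne0}\frac{\alpha_k}ke^{-ik(t+\sigma)},\qquad
\varphi_R=i\sqrt{\tfrac{\ap}2}\sum_{k\ne0}\frac{\bar\alpha_k}ke^{-ik(t-\sigma)},\\
[\alpha^i_k,\alpha^j_l]=k\,\delta_{k+l,0}\,\Pi_{-k}^{ij},\qquad
[\bar\alpha^i_k,\bar\alpha^j_l]=k\,\delta_{k+l,0}\,\Pi_{k}^{ij}.
\end{gather}
\end{subequations}
Their Fock spaces form a bundle over $F$. The free Hamiltonian is \cite{DHVW}
\begin{equation}
\Ham_{\rm free}=N_L+N_R+E_0,\qquad E_0=-\frac D{12}+\frac12\sum_\theta d_\theta\,\theta(1-\theta),
\end{equation}
where $N_{L},N_R$ are the level operators.

An overline will denote the part of an expression which is independent of both $t$ and $\sigma$. This average factorizes between left and right movers, and it annihilates a single factor of $\varphi_L$ or $\varphi_R$. We define
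\begin{subequations}
\label{S}
\begin{align}
s_L^{ij}&=\frac1\ap:\!\ov{\pl_+\varphi^i\varphi^j}\!:\;=\;i\sum_{k>0}\frac1k\big(\alpha^i_{-k}\alpha^j_k-\alpha^j_{-k}\alpha^i_k\big), & S_L&=J+s_L,\\
s_R^{ij}&=\frac1\ap:\!\ov{\pl_-\varphi^i\varphi^j}\!:\;=\;-i\sum_{k>0}\frac1k\big(\bar\alpha^i_{-k}\bar\alpha^j_k-\bar\alpha^j_{-k}\bar\alpha^i_k\big), & S_R&=J+s_R .
\end{align}
\end{subequations}
The operators $-s_L$ and $s_R$ generate the rotations of the left and right movers which commute with $w$.

\subsection{Statement of the Result}

{\it For any $G$ and $H$, conformal or not, the Hamiltonian of sector $h$ near $F$ acts on each fixed level $(N_L,N_R)$ as}
\begin{subequations}
\label{main}
\begin{gather}
\Ham_h=\Ham_{\rm free}+\ap\big(-\half\D^\mu\D_\mu+V\big)+O(\ap^{3/2}),\label{form}\\
\D_\mu=\nabla_\mu+\tfrac i4H_{\mu ij}\,(S_L+S_R)^{ij},\label{conn}\\
V=\tfrac18\big(R_F-\tfrac1{12}H_F^2\big)-\tfrac14R^+_{abcd}\,S_L^{ab}S_R^{cd}.\label{V}
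\end{gather}
\end{subequations}
Here $\nabla$ is the Levi-Civita connection on the Fock bundle, $H_F^2=H_{\mu\nu\rho}H^{\mu\nu\rho}$, and Latin indices run over all of $T M$. The twist angles and the level are held fixed as $\ap\to0$. The states of the orbifold are obtained as usual by summing over the components $F$ and projecting onto invariants of the centralizer of $h$.

The connection \eqref{conn} transports left movers with $\nabla^-$ and right movers with $\nabla^+$. It also contains the abelian gauge field $-\half H_{\mu ij}J^{ij}$, which is felt even by the oscillator vacuum. If $B$ is not invariant or not globally defined, the wave functions take values in an additional line bundle. Its curvature $\oint\iota_{\pl_\sigma X}H$ vanishes on constant loops, so it is flat on $F$, and we include it in $\nabla$.

The derivation has two steps. We first find the form \eqref{form} and the connection by separating the center of mass, as in finite-volume studies of the $O(N)$ model \cite{Lus}. We then find $V$ by a matching computation. Loops are regulated on $\mathbb R^n\times S^1$ with $n\to1$ and the usual rule $\epsilon^{ab}\epsilon^{cd}=\delta^{ac}\delta^{bd}-\delta^{ad}\delta^{bc}$ \cite{MT}. Ultralocal Jacobians then equal one.

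\subsection{The Center of Mass and the Connection}

A twisted string near $F$ can be written uniquely as
\[
X=\exp_{x(t)}\xi(t,\sigma),\qquad x\in F,\qquad \xi(\sigma+2\pi)=w\,\xi(\sigma),\qquad \oint d\sigma\,\Pi_0\xi=0 .
\]
On wave functions which vary on the scale of the geometry, we have $\xi=O(\sqrt\ap)$ and $\dot x=O(\ap)$. Through order $\ap$ the real-time Lagrangian is
\begin{subequations}
\begin{gather}
L=\frac{|\dot x|^2}{2\ap}+\frac1{2\ap}\oint\frac{d\sigma}{2\pi}\big(|\nabla_t\xi|^2-|\pl_\sigma\xi|^2\big)+\dot x^\mu A_\mu+L_3+L_4,\\
A_\mu=-\frac1{2\ap}H_{\mu ij}\oint\frac{d\sigma}{2\pi}\,\pl_\sigma\xi^i\,\xi^j .
\end{gather}
\end{subequations}
The terms $L_3=O(\sqrt\ap)$ and $L_4=O(\ap)$ are cubic and quartic in $\xi$ and contain no $\dot x$. To obtain $A_\mu$, expand $L_B=-\frac1{2\pi\ap}\oint B_{ij}\dot X^i\pl_\sigma X^j$ to second order in $\xi$ and integrate by parts. The coefficient of $\dot x^\mu\xi^i\pl_\sigma\xi^j$ then contains the antisymmetric part of $\pl_iB_{\mu j}-\half\pl_\mu B_{ij}$, which is $-\half H_{\mu ij}$.

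Through this order, the momentum $p=-i\nabla$ of the center of mass enters the Hamiltonian only in the term $\frac\ap2(p-A)^2$. Let $P$ project onto a given level. The cubic vertex is proportional to $H_{kij}\varphi^k\pl_+\varphi^i\pl_-\varphi^j$. Each of its terms contains exactly one left mover or exactly one right mover, so its average is zero and there is no energy shift of order $\sqrt\ap$. At second order this vertex contributes a term without $p$. Moreover
\[
P(p-A)^2P=(p-PAP)^2+PA(1-P)AP,
\]
and the last term also contains no $p$. Degenerate perturbation theory therefore gives the form \eqref{form}, with $\D=\nabla-iPAP$ and some matrix-valued function $V$ on $F$. Any operator-ordering terms are included in $V$.

The contraction in $A$ is $\langle\pl_\sigma\xi^i\xi^j\rangle=\ap J^{ij}$, by Eq.~\eqref{tad}. Since $\pl_\sigma=\half(\pl_++\pl_-)$, we find $PA_\mu P=-\frac14H_{\mu ij}(S_L+S_R)^{ij}$. This proves \eqref{conn}.

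\subsection{The Matching Condition}

To find $V$ at a point $x_0\in F$, we now take $\xi$ to be Riemann normal coordinates on $M$ centered at $x_0$. In these coordinates $h$ acts linearly, as in Ref.~\cite{dBHH}. We trap the zero mode $\xi_0=\oint\frac{d\sigma}{2\pi}\Pi_0\xi$ by adding the potential $m^2|\xi_0|^2/2\ap$. We expand in $\ap$ at fixed $m$, keep the zero mode in its ground state, and compute the order-$\ap$ energy matrix $\delta\Ham$ on a given level in two ways. At the end we let $m\to0$.

First we use the operator \eqref{form}. In the trap, $x\sim(\ap/m)^{1/2}$ and $p\sim(m/\ap)^{1/2}$. The omitted terms $\ap^{3/2}p$ and $\ap^2p^2$ then contribute at order $\ap$, but with positive powers of $m$. The same is true of the difference between $\xi_0$ and $x$ in the trapping potential. In radial gauge, the leading connection term in $\D^2$ is a rotation about $x_0$, which annihilates the Gaussian ground state. On radial functions the Laplacian of $F$ is $\pl^2-\frac13R^F_{\mu\nu}x^\mu\pl^\nu+\dots$, and $\langle x^\mu\pl^\nu\rangle=-\half\delta^{\mu\nu}$. Hence
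\begin{equation}
\lim_{m\to0}\delta\Ham=\ap\big(V(x_0)-\tfrac1{12}R_F\big).
\label{match}
\end{equation}

Second, we use the field theory, in which every mode is now an oscillator. Here $\delta\Ham$ is the normal-ordered operator given by the connected amputated graphs with external legs $\varphi$, averaged over $t$ and $\sigma$. The propagator for momentum $p=(\omega,k)$ is $\ap\Pi_k/D_p$, where $D_p=p^2+m^2\delta_{k,0}$. With $B$ in radial gauge, the vertices are
\begin{equation}
\frac1{2\ap}\Big[\tfrac13H_{kij}\xi^k+\big(-\tfrac13R_{ikjl}+\tfrac14\nabla_lH_{kij}\big)\xi^k\xi^l\Big]\pl_+\xi^i\pl_-\xi^j .
\label{vert}
\end{equation}
At order $\ap$ we need the graphs with one quartic vertex and the graphs with two cubic vertices. These include trees with four legs, one-loop graphs with two legs, and two-loop vacuum graphs.

The contractions at coincident points are (see App.~A)
\begin{subequations}
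\label{contr}
\begin{gather}
\langle\pl_\pm\xi^i\,\xi^j\rangle=\ap J^{ij},\qquad
\langle\pl_+\xi^i\pl_-\xi^j\rangle=-\frac{\ap m}2\Pi_0^{ij},\\
\langle\xi^i\xi^j\rangle=\frac\ap{2m}\Pi_0^{ij}+O(m^0),
\end{gather}
\end{subequations}
where the $O(m^0)$ term contains the ultraviolet pole.

The counterterms at this order have the form $C_{ij}\pl_+\xi^i\pl_-\xi^j$ and $m^2C'_{\mu\nu}\xi_0^\mu\xi_0^\nu$. Because $\ov{\pl_+\varphi\,\pl_-\varphi}=0$, their contributions are $O(m)$, as are the poles which they cancel. We therefore drop all terms with positive powers of $m$. The terms which remain will be seen to be finite, so the result does not depend on the subtraction scheme.

\subsection{The Quartic Vertices}

In a quartic vertex, each differentiated field must be paired with another field, either by a contraction or by the average over external legs.

Suppose first that $\pl_+\xi$ is paired with $\pl_-\xi$. By \eqref{contr}, the only term which survives as $m\to0$ is the double zero-mode contraction
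\begin{equation}
-\frac1{6\ap}R_{ikjl}\Big(-\frac{\ap m}2\Pi_0^{ij}\Big)\Big(\frac\ap{2m}\Pi_0^{kl}\Big)=\frac\ap{24}R_F ,
\label{q0}
\end{equation}
where we have used that $F$ is totally geodesic.

In all other terms, $\pl_+\xi$ and $\pl_-\xi$ are each paired with an undifferentiated field. A contraction gives $\ap J$, and an external pair gives $\ap s_L$ or $\ap s_R$. The sum of these terms is obtained by the replacement
\[
\xi^k\xi^l\pl_+\xi^i\pl_-\xi^j\;\longrightarrow\;\ap^2\big(S_L^{ik}S_R^{jl}+S_L^{il}S_R^{jk}\big).
\]
The cyclic identity for the Riemann tensor and $dH=0$ give respectively
\begin{align*}
R_{ikjl}S_L^{il}S_R^{jk}&=\half R_{abcd}S_L^{ab}S_R^{cd},\\
\nabla_lH_{kij}\big(S_L^{ik}S_R^{jl}+S_L^{il}S_R^{jk}\big)&=(\nabla_cH_{abd}-\nabla_aH_{bcd})S_L^{ab}S_R^{cd}=-2\nabla_aH_{bcd}S_L^{ab}S_R^{cd}.
\end{align*}
These terms therefore contribute
\begin{equation}
-\frac\ap4\big(R_{abcd}+\nabla_aH_{bcd}\big)S_L^{ab}S_R^{cd}.
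\label{q1}
\end{equation}

\subsection{The Cubic Vertices}

Two cubic vertices can be joined by one, two or three lines.

{\it One line.} A self-contracted cubic vertex is proportional to $H_{kij}\langle\pl_+\xi^i\pl_-\xi^j\rangle=0$, so all four remaining legs are external. Up to total derivatives, the exchanged field $\eta$ has the action density $-\eta\cdot\pl_+\pl_-\eta+j\cdot\eta$, with source
\[
j_k=H_{kij}\,\pl_+\varphi_L^i\,\pl_-\varphi_R^j .
\]
Every mode of $j$ has non-zero left and right frequencies, so the exchanged line is never on shell. The stationary point is $\eta_k=\half H_{kij}\varphi_L^i\varphi_R^j+O(m^2)$, and the contribution to $\delta\Ham$ is
\begin{equation}
\frac1{4\ap}:\!\ov{j\cdot\eta}\!:\;=\frac\ap8H_{ace}H_{bde}\,s_L^{ab}s_R^{cd}.
\label{c1}
\end{equation}

{\it Three lines.} In momentum space the cubic vertex is $-\frac i{6\ap}H_{ijk}\,\epsilon^{ab}p_aq_b\,\xi^i_p\xi^j_q\xi^k_r$, with $p+q+r=0$. Its square contains the factor $\mathcal N=p^2q^2-(p\cdot q)^2$. The six complete contractions give
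\begin{equation}
\frac\ap{12}\sum_{\theta_1,\theta_2,\theta_3}H_{ijk}H_{i'j'k'}\,\Pi^{ii'}_{\theta_1}\Pi^{jj'}_{\theta_2}\Pi^{kk'}_{\theta_3}\;I,\qquad
I=\int_p\int_q\frac{\mathcal N}{D_pD_qD_r},
\label{sun}
\end{equation}
where $\int_p$ includes the sum over $k\in\mathbb Z+\theta_1$. The invariance of $H$ imposes $\theta_1+\theta_2+\theta_3\in\mathbb Z$. Writing $b_i=b_{\theta_i}$, we show in App.~A that
\begin{equation}
I\;\to\;-\half(b_1b_2+b_2b_3+b_3b_1)-\tfrac18\,\delta_{\theta_1,0}\delta_{\theta_2,0}\delta_{\theta_3,0}.
\label{I}
\end{equation}
Since $\sum_\theta b_\theta\Pi_\theta=-iJ$, this graph contributes
\begin{equation}
\frac\ap8H_{ace}H_{bde}\,J^{ab}J^{cd}-\frac\ap{96}H_F^2 .
\label{c3}
\end{equation}

{\it Two lines.} This graph is obtained from \eqref{sun} by replacing one propagator, in any of three ways, by an external pair $\varphi^i_p\varphi^{i'}_{-p}$ with $p^2=0$. The remaining loop is (see App.~A)
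\begin{equation}
\Sigma(p)=\int_q\frac{\mathcal N}{D_qD_r}\;\to\;-\frac k2\,(b_2+b_3),
\label{Sigma}
\end{equation}
where $k$ is the spatial component of $p$. The external factor is
\[
\sum_pk:\!\varphi^i_p\varphi^{i'}_{-p}\!:\;=-i:\!\ov{\pl_\sigma\varphi^i\varphi^{i'}}\!:\;=-\frac{i\ap}2(s_L+s_R)^{ii'},
\]
and the contribution is
\begin{equation}
\frac\ap8H_{ace}H_{bde}\,(s_L+s_R)^{ab}J^{cd}.
\label{c2}
\end{equation}

The contraction $H_{ace}H_{bde}Y^{ab}Z^{cd}$ is symmetric in $Y$ and $Z$. Hence Eqs.~\eqref{c1}, \eqref{c3} and \eqref{c2} add up to $\frac\ap8H_{ace}H_{bde}S_L^{ab}S_R^{cd}-\frac\ap{96}H_F^2$. Adding \eqref{q0} and \eqref{q1}, we recognize the curvature \eqref{Rplus}:
\begin{equation}
\lim_{m\to0}\delta\Ham=\ap\Big(\tfrac1{24}R_F-\tfrac1{96}H_F^2-\tfrac14R^+_{abcd}S_L^{ab}S_R^{cd}\Big).
\end{equation}
Comparison with \eqref{match} gives \eqref{V}, which completes the derivation.

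\subsection{The Conformal Weights of the Twist Fields}

On the flat cylinder the dilaton changes the energy density only by a multiple of $\pl_\sigma^2\Phi$. This integrates to zero because $\Phi$ is invariant. When the twisted Einstein equations hold, the conformal weights are therefore given by
\begin{equation}
\Delta\equiv L_0+\bar L_0=\Ham_h+\frac c{12},\qquad L_0-\bar L_0=N_L-N_R ,
\label{Delta}
\end{equation}
with $c$ in \eqref{c}.

The unexcited twist fields have $S_L=S_R=J$. Through order $\ap$, their dimensions are the eigenvalues of the magnetic Schr\"odinger operator
\begin{align}
\Delta={}&\frac12\sum_\theta d_\theta\,\theta(1-\theta)+\frac{c-D}{12}\nonumber\\
&+\ap\Big[-\half\big(\nabla_\mu+\tfrac i2H_{\mu ij}J^{ij}\big)^2+\tfrac18\big(R_F-\tfrac1{12}H_F^2\big)-\tfrac14R^+_{abcd}J^{ab}J^{cd}\Big].
\label{ground}
\end{align}
At an isolated fixed point we have $\nabla\Phi=0$, and this reduces to the number
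\begin{equation}
\Delta=\frac12\sum_\theta d_\theta\,\theta(1-\theta)-\frac\ap4\Big(R^+_{abcd}J^{ab}J^{cd}+\nabla^2\Phi+\tfrac1{12}H^2\Big).
\end{equation}
If instead $h$ is an involution, then $J=0$, and the bracket in \eqref{ground} depends only on the intrinsic geometry of $F$.

\section{Comments and Examples}

No input from exactly solvable models was used in Sec.~3, so the first four subsections below are independent checks.

\subsection{The Untwisted Sector}

For $h=1$ we have $F=M$ and $J=0$. At level zero, the order-$\ap$ term in \eqref{main} is
\[
\frac\ap8\Big(-4\nabla^2+R-\tfrac1{12}H^2\Big),
\]
which is the operator of Refs.~\cite{FOZ,Per,OSW,Tse,BLPT}. The term $R/8$ is also familiar from the dimensional regularization of a point particle \cite{BCN}.

On a conformal background, Eq.~\eqref{c} and the trace of \eqref{Ein} give
\[
e^{\Phi}\Delta\,e^{-\Phi}=-\frac\ap2\big(\nabla^2-2\nabla\Phi\cdot\nabla\big),
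\]
the standard tachyon operator \cite{CG}. When $H=0$, the curvature coupling acts on a state $\varepsilon_{ij}\alpha^i_{-1}\bar\alpha^j_{-1}|0\rangle$ as $\varepsilon_{ij}\to-\ap R_{ikjl}\varepsilon^{kl}$. This is the curvature term of the linearized Einstein equations.

\subsection{Example: The WZW Orbifolds}

Let $M$ be a compact group with simple Lie algebra $\g$, and let $h$ be an inner or outer automorphism with eigenspaces $\g_\theta$. We take for $F$ the connected subgroup with Lie algebra $\g_0$. In the conventions of Ref.~\cite{dBHH}, with $f_{acd}f_{bcd}=Q\delta_{ab}$ and affine level $k$, the metric is $\half k\ap\delta_{ab}$. In an orthonormal frame
\[
H_{abc}=\pm\Big(\frac2{k\ap}\Big)^{1/2}f_{abc},\qquad R^\pm=0,\qquad R_F=\tfrac14H_F^2 .
\]
Left and right translations by $F$ trivialize the oscillator part of $\D$, so the order-$\ap$ operator is the same at every level. This is as required for current-algebra descendants.

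Let $T_a$ generate $\g_0$ on $L^2(F)$, and define $\A_a=\half f_{aij}J^{ij}$, which lies in the center of $\g_0$. Let $f_0^2$ be the sum of squares of the structure constants of $\g_0$. Then \eqref{main} gives at level zero
\begin{equation}
\Ham_h=E_0+\frac1k\Big[(T+\A)^2+\frac{f_0^2}{24}\Big].
\label{wzw1}
\end{equation}
The relative sign of $T$ and $\A$ is immaterial, since $L^2(F)$ contains each representation together with its dual.

The exact answer follows from the twisted affine-Sugawara construction \cite{HW} (see Subsec.~2.6 of Ref.~\cite{dBHH}). On the lowest states of a twisted module,
\[
L_0=\frac{T^2+2\A\cdot T+\frac k2\sum_\theta d_\theta\,\theta(1-\theta)}{2k+Q},\qquad c=\frac{2k\dim\g}{2k+Q}.
\]
For $\bar L_0=L_0$ this gives
\begin{equation}
L_0+\bar L_0-\frac c{12}=E_0+\frac1k\Big[T^2+2\A\cdot T-\frac Q2E_0\Big]+O(k^{-2}).
\label{wzw2}
\end{equation}
The two results agree because of the identity
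\begin{equation}
-\frac Q2E_0=\A^2+\frac{f_0^2}{24},
\label{strange}
\end{equation}
which is a form of Kac's very strange formula \cite{Kac}. A direct proof is given in App.~B.

\subsection{Example: The Permutation Orbifolds}

Let $M=Y^\lambda$ for an arbitrary target $Y$, and let $h$ permute the copies cyclically. This sector is the sigma model on $Y$ on a circle of length $2\pi\lambda$, so we must find $\Ham_h=\Ham^Y/\lambda$ \cite{BHS}.

The fixed locus is the diagonal, with metric $\lambda G_Y$ and torsion $\lambda H_Y$. Its Laplacian, $R_F$ and $H_F^2$ are each $1/\lambda$ times those of $Y$. The tensors $H$ and $R^+$ couple only to the diagonal blocks of $S_{L,R}$, one block for each copy. The diagonal blocks of $J$ vanish because $\sum_jb_{j/\lambda}=0$. In each copy the oscillators of frequency $j/\lambda$ are, up to a phase, $1/\lambda$ times the oscillators of frequency $j$ on $Y$, so each diagonal block of $S_{L,R}$ equals $S^Y_{L,R}/\lambda$.

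Summing over the copies, we find that $\D$ is the connection of $Y$ and that the curvature coupling is $1/\lambda$ times that of $Y$. Thus \eqref{main} gives $\Ham^Y/\lambda$ at every level.

\subsection{Example: The Cigar Orbifolds}

The curvature coupling can be tested in a coset orbifold. Let $h$ rotate a surface by $2\pi\theta$ about a point of Gaussian curvature $K$. With a suitable orientation,
\[
S_L^{12}=b_\theta+q_L,\qquad S_R^{12}=b_\theta+q_R ,
\]
where $q_{L,R}$ counts the quanta with frequency in $\theta+\mathbb Z$ minus the oppositely charged quanta with frequency in $-\theta+\mathbb Z$. Then
\begin{equation}
\Ham_h=\Ham_{\rm free}-\ap K\,(b_\theta+q_L)(b_\theta+q_R).
\label{surf}
\end{equation}

For the $SL(2,\mathbb R)_k/U(1)$ cigar, $K=2/k\ap$ at the tip. The exact weights and central charge are \cite{DVV}
\[
L_0=-\frac{j(j-1)}{k-2}+\frac{\mu^2}k+N,\qquad c=2+\frac6{k-2},
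\]
and similarly for $\bar L_0$, with integers $N,\bar N$. The states bound to the tip have fractional winding \cite{MVZ}:
\[
\mu+\bar\mu=k\theta,\qquad \mu=j+q_L,\qquad \bar\mu=j+q_R .
\]
With $u=q_L+q_R+1$ we find
\begin{align}
L_0+\bar L_0-\frac c{12}&=N+\bar N-\frac16-\frac{(k\theta-u)^2}{2(k-2)}+\frac{k^2\theta^2+(q_L-q_R)^2}{2k}\nonumber\\
&=N+\bar N+\theta(q_L+q_R)+E_0-\frac2k(b_\theta+q_L)(b_\theta+q_R)+O(k^{-2}).
\end{align}
This agrees with \eqref{surf} for all $\theta$, $q_L$ and $q_R$.

\subsection{Example: Twisted States on a Horizon}

We turn finally to backgrounds for which no exact solution is available. Let $M$ be Ricci-flat with $H=0$ and constant dilaton, and let $h$ rotate by $2\pi\theta$ about a fixed locus of codimension two.

Let $K_\perp$ be the sectional curvature of the normal plane, and let $K_{\rm mix}$ be the sum of the sectional curvatures of the mixed planes in an orthonormal frame. The normal and tangential traces of $R_{ij}=0$ are
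\[
2K_\perp+K_{\rm mix}=0,\qquad R_F+K_{\rm mix}=0,
\]
so that $K_\perp=R_F/2$. The potential in \eqref{ground} is then $R_F/8-b_\theta^2K_\perp=\half\theta(1-\theta)R_F$, and
\begin{equation}
\Delta=\theta(1-\theta)+\frac\ap2\Big[-\nabla_F^2+\theta(1-\theta)R_F\Big].
\end{equation}
Thus the twist fields are sensitive only to the intrinsic geometry of $F$.

For a $\mathbb Z_N$ quotient of the Euclidean Schwarzschild solution in $D$ dimensions, $F$ is the horizon sphere of radius $r_0$ and $\theta$ is a multiple of $1/N$. The twist fields with angular momentum $\ell$ have
\begin{equation}
\Delta_\ell=\theta(1-\theta)+\frac\ap{2r_0^2}\Big[\ell(\ell+D-3)+\theta(1-\theta)(D-2)(D-3)\Big]
\end{equation}
through first order in $\ap/r_0^2$. The curvature of the horizon raises the mass of every such twisted tachyon.

We have treated only bosonic closed-string sectors. The extension of \eqref{main} to world-sheet supersymmetry and to the orientation orbifolds of Ref.~\cite{HH} remains to be worked out.

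\appendix

\section{The Twisted Loop Integrals}

We write $\int_p=\sum_{k\in\mathbb Z+\theta}\int d^n\omega/(2\pi)^n$, with the sums and integrals defined by continuation in $n$. Integrals of polynomials in $\omega$ vanish. For $\theta\ne0$, the frequency integral and the Hurwitz value $\zeta(0,\theta)=\half-\theta$ give
\begin{equation}
\int_p\frac{p_a}{D_p}=\delta_a^\sigma\,\frac{\Gamma(1-\frac n2)}{(4\pi)^{n/2}}\big[\zeta(1-n,\theta)-\zeta(1-n,1-\theta)\big]\;\to\;\delta_a^\sigma\,b_\theta .
\label{tad}
\end{equation}
For $\theta=0$ the integral vanishes by symmetry, in agreement with $b_0=0$. We also have $\int_pp^2/D_p\to-\half m\,\delta_{\theta,0}$, and the zero mode contributes $1/2m$ to $\int_p1/D_p$. These are the contractions \eqref{contr}.

Both of the remaining integrals follow from an algebraic identity, valid in any dimension when $p+q+r=0$:
\begin{equation}
\mathcal N=-\half\big[(p\cdot q)\,r^2+(q\cdot r)\,p^2+(r\cdot p)\,q^2\big].
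\label{id}
\end{equation}

{\it The vacuum graph.} Substituting \eqref{id} into \eqref{sun} gives
\[
I=-\frac12\sum_{\rm cyclic}\int_p\int_q\frac{p\cdot q}{D_pD_q}\Big(1-\frac{m^2\delta_{k_r,0}}{D_r}\Big).
\]
The first term in the bracket gives a product of two tadpoles \eqref{tad}, and hence the $b$-dependent part of \eqref{I}.

In the second term, $r$ is a zero mode. If $p$ and $q$ are not zero modes, their loop is regular at $r=0$, and the term is $O(m)$ because $\int d\omega\,m^2/(\omega^2+m^2)=\pi m$.

If all three lines are zero modes, the second terms sum to $\frac32m^2\iint p\cdot q/(D_pD_qD_r)$, which is finite at $n=1$. By symmetry we may replace $p\cdot q$ by $-\half p^2=-\half(D_p-m^2)$. Using
\[
\iint\frac1{D_qD_r}=\frac1{4m^2},\qquad \iint\frac1{D_pD_qD_r}=\int d\tau\Big(\frac{e^{-m|\tau|}}{2m}\Big)^3=\frac1{12m^4},
\]
we obtain $-\frac34(\frac14-\frac1{12})=-\frac18$. This proves \eqref{I}.

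{\it The self-energy.} Let $p=(\omega,k)$ with $k\ne0$, so that at most one of $q,r$ is a zero mode. Eqs.~\eqref{id} and \eqref{tad} give
\[
\Sigma(p)=-\frac k2(b_2+b_3)-\frac{p^2}2\int_q\frac{q\cdot r}{D_qD_r}+\frac{m^2}2\int_q\frac{(p\cdot q)\,\delta_{k_r,0}+(p\cdot r)\,\delta_{k_q,0}}{D_qD_r}.
\]
The last two terms reduce to tadpoles and the bubble
\[
\int\frac{d\omega_q}{2\pi}\frac1{D_qD_r}=\frac{\mu_q+\mu_r}{2\mu_q\mu_r\,[\omega^2+(\mu_q+\mu_r)^2]},
\]
where $\mu_q=|k_q|$ for a non-zero mode and $\mu_q=m$ for a zero mode.

At $\omega^2=-k^2$ the bubble is singular only for the finitely many collinear splittings into non-zero modes, where it has a simple pole in $p^2$. For these splittings $2q\cdot r=p^2-D_q-D_r$, so the bubble enters $\Sigma$ multiplied by $(p^2)^2$. The second term of $\Sigma$ therefore vanishes on shell.

In the third term take $k_r=0$. On shell $2p\cdot q=D_r-D_q-m^2$, the tadpoles are at most $O(1/m)$, and the bubble is $O(1/m^2)$. This term is therefore $O(m)$, which proves \eqref{Sigma}.

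\section{A Lie-Algebraic Identity}

Let $B_2(\theta)=\theta^2-\theta+\frac16$, so that $E_0=-\half\sum_\theta d_\theta B_2(\theta)$. When $\theta_1+\theta_2+\theta_3\in\mathbb Z$, we have
\begin{equation}
\sum_{i=1}^3B_2(\theta_i)=-2(b_1b_2+b_2b_3+b_3b_1)+\half\,\delta_{\theta_1,0}\delta_{\theta_2,0}\delta_{\theta_3,0}.
\label{Bern}
\end{equation}
If no $\theta_i$ vanishes, this follows from $B_2=b^2-\frac1{12}$ and $b_1+b_2+b_3=\pm\half$. If exactly one vanishes, the other two $b$'s are opposite and both sides equal $2b^2$. If all vanish, both sides equal $\half$.

Let $|f|^2_{123}$ be the squared norm of the structure constants restricted to $\g_{\theta_1}\otimes\g_{\theta_2}\otimes\g_{\theta_3}$. Then $Qd_{\theta_1}=\sum_{\theta_2,\theta_3}|f|^2_{123}$, and \eqref{Bern} gives
\[
-\frac Q2E_0=\frac1{12}\sum_{\theta_1,\theta_2,\theta_3}|f|^2_{123}\sum_iB_2(\theta_i)=\frac{f_0^2}{24}+\frac12f_{ace}f_{bde}J^{ab}J^{cd}.
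\]
By the Jacobi identity, the last term equals $\frac14f_{abe}f_{cde}J^{ab}J^{cd}=\A^2$. This proves \eqref{strange}.

\begin{thebibliography}{99}
\bibitem{Per} G.~Perelman, ``The entropy formula for the Ricci flow and its geometric applications,'' math/0211159.
\end{thebibliography}

\end{document}
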